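\documentclass[abstract=true, DIV=14, parskip=half]{scrartcl}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Non-adaptive Bellman-Ford:\\ a short proof of the tight lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A non-adaptive shortest path algorithm commits to a list of edge-relaxations before it sees the weights. Hu and Kozma proved that on the complete directed graph with $n$ vertices, a deterministic algorithm of this kind needs $(\frac12-o(1))n^3$ relaxations, which matches Yen's variant of Bellman-Ford. Their proof is a reduction to a 1976 theorem of Kleitman and Kwiatkowski on sequences that contain all permutations, and most of the difficulty lies in that theorem.

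We give a short, self-contained proof, using one double count and one averaging argument in place of the cited theorem. The error terms improve as well. A sequence containing all permutations of $N$ letters has length at least $N^2-6N^{3/2}$, compared with the earlier $N^2-O(N^{7/4+\varepsilon})$. Consequently, $\frac12n^3-O(n^{5/2})$ relaxations are necessary.
\end{abstract}

\section{Introduction}

The Bellman-Ford algorithm finds the distances from a source $s$ in a weighted directed graph by keeping an estimate $d(v)$ at every vertex. It starts from $d(s)=0$ and $d(v)=+\infty$ for $v\ne s$. Its only operation is to \emph{relax} an edge $(u,v)$ of weight $w(u,v)$, which replaces $d(v)$ by $\min\{d(v),\,d(u)+w(u,v)\}$. A deterministic \emph{non-adaptive} algorithm is a fixed sequence of such relaxations. The sequence is \emph{valid} if it produces the true distances under every weighting without negative cycles.

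On the complete graph with $n$ vertices, the textbook algorithm makes $n-1$ passes over the edges, about $n^3$ relaxations in all. Yen~\cite{Yen} ordered the edges so that $\lceil n/2\rceil$ passes suffice. Eppstein~\cite{Eppstein} proved a lower bound of $(\frac16-o(1))n^3$, and Hu and Kozma~\cite[Theorem~2.1]{HK} raised it to the tight $(\frac12-o(1))n^3$. Their theorem also separates deterministic from randomized algorithms, since the latter can succeed with high probability using $(\frac13+o(1))n^3$ relaxations~\cite{BE}.

Hu and Kozma observed that a valid sequence must contain the edges of any matching that avoids $s$ in every possible order. This leads to an old problem of Karp: determine the minimum length $c_N$ of a sequence that has all permutations of $N$ letters as subsequences. A greedy argument gives $c_N\ge\binom{N+1}{2}$, but this yields only $(\frac14-o(1))n^3$ relaxations. For the remaining factor of two, they invoke the bound $c_N\ge N^2-O(N^{7/4+\varepsilon})$, for each fixed $\varepsilon>0$, to which Kleitman and Kwiatkowski~\cite{KK} devote an eight-page paper. The survey of Engen and Vatter~\cite{EV} describes its proof as a ``delicate inductive argument''.

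\paragraph{Our results.}
We prove the theorem of Hu and Kozma from first principles (\S\,\ref{sec2}). We keep their passage from paths to matchings. Our contribution is a short proof of the hard part, in the stronger form $c_N\ge N^2-6N^{3/2}$.

The idea is to cut a sequence containing all permutations into a prefix $P$ of length about $N^2/m$ and a suffix $Q$, where $m\approx\sqrt N$. Letter frequencies alone show that the alphabet splits into $m$ groups, each having a permutation that is missing from $P$. Whichever group we delete, $Q$ must contain all permutations of the other letters. Averaging over the groups and applying induction gives, up to the error term, $|Q|\ge N^2-N^2/m$. The prefix supplies the rest.

\paragraph{Further related work.}
We are not aware of an earlier improvement to the exponent $7/4$. From above, Radomirovi\'c~\cite{Rad} showed $c_N\le N^2-\frac73N+O(1)$, and Tan~\cite{Tan} showed $c_N\le N^2-(\frac52-o(1))N$.

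Our Lemma~\ref{lem:greedy} uses the standard rule of picking the letter that first appears latest. This rule underlies the bound $\binom{N+1}{2}$ in~\cite{KK} and the lower bound in~\cite{Eppstein}, and our use of it resembles the moving-knife argument from fair division~\cite{DS}. The proof in~\cite{KK} is also inductive. Our description of it relies on~\cite{EV}, and we claim no novelty for the general plan of deleting a prefix and some letters.

\section{Deterministic lower bound}\label{sec2}

Throughout, $G$ is the complete directed graph on $n\ge3$ vertices, with source $s$.

\begin{theorem}\label{thm1}
If $S$ is a valid relaxation sequence for $G$, then $|S|\ge\frac12n^3-O(n^{5/2})$.
\end{theorem}

One sequence \emph{contains} another if it has it as a subsequence, not necessarily a contiguous one. As above, $c_N$ is the minimum length of a sequence that contains all permutations of $N$ letters, with $c_0=0$. We first derive the theorem from the following bound, and then prove the bound.

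\begin{lemma}\label{lem:perm}
For every integer $N\ge0$, we have $c_N\ge N^2-6N^{3/2}$.
\end{lemma}

\paragraph{Reduction.}
This step follows Hu and Kozma~\cite{HK}, with a random matching in place of their $1$-factorization.

A valid $S$ contains the edge sequence of every simple path from $s$. To see this, give weight $0$ to the edges of the path and weight $1$ to all others. A vertex of the path other than $s$ can receive the estimate $0$ only through its incoming path edge, and only after its predecessor has the estimate $0$.

Let $N=\lfloor(n-1)/2\rfloor$, and let $F$ be a uniformly random set of $N$ vertex-disjoint directed edges that avoid $s$. In any order, the edges of $F$ can be linked into a simple path from $s$. So $S$ contains every permutation of $F$, and at least $c_N$ entries of $S$ belong to $F$. By symmetry, each edge avoiding $s$ belongs to $F$ with probability $\frac{N}{(n-1)(n-2)}$, and the other edges never do. Taking expectations and applying Lemma~\ref{lem:perm}, we obtain Theorem~\ref{thm1}:
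\[
|S|~\ge~(n-1)(n-2)\,\frac{c_N}{N}~\ge~(n-1)(n-2)\bigl(N-6\sqrt N\bigr)~=~\tfrac12n^3-O(n^{5/2}).
\]

\paragraph{Blocking sets.}
Call a set $X$ of letters \emph{blocking} for a sequence $P$ if some permutation of $X$ is not contained in $P$. A blocking set is nonempty, and it stays blocking when letters are added to it. The next two lemmas show that a short sequence has many disjoint blocking sets.

\begin{lemma}\label{lem:greedy}
A set $X$ of $t\ge1$ letters, each occurring fewer than $t$ times in $P$, is blocking for $P$.
\end{lemma}

\begin{proof}
We use induction on $t$. The claim is clear if some letter of $X$ is absent from $P$, which covers $t=1$. Otherwise, let $x\in X$ be the letter whose first occurrence is latest, and let $P'$ be the part of $P$ after that occurrence. Each of the other $t-1$ letters occurs fewer than $t-1$ times in $P'$, so some permutation $\sigma$ of them is not contained in $P'$. Then $x\sigma$ is not contained in $P$.
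\end{proof}

\begin{lemma}\label{lem:groups}
Let $k\ge1$ be an integer, and let $P$ be a sequence of length at most $(k-1)N$ over an alphabet of $N$ letters. Then the alphabet has at least $N/k-2$ pairwise disjoint subsets that are blocking for $P$.
\end{lemma}

\begin{proof}
We form groups of letters in rounds $t=1,\dots,2k-1$. In round $t$, as long as there are $t$ ungrouped letters that each occur fewer than $t$ times in $P$, we make them a new group. Every group is blocking by Lemma~\ref{lem:greedy}. Let $a_1,\dots,a_m$ be the sizes of the groups.

Let $b_t$ be the number of letters of the alphabet that occur fewer than $t$ times in $P$. After round $t$, fewer than $t$ of these letters are ungrouped, and the rest lie in groups of size at most $t$. Hence
\[
b_t~\le~t+\sum_{i\,:\,a_i\le t}a_i .
\]
Sum this over all rounds. A letter with $r$ occurrences is counted on the left at least $2k-1-r$ times, and the term $a_i$ appears on the right $2k-a_i$ times. Since $a(2k-a)\le k^2$ for all $a$, we get
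\[
kN~\le~(2k-1)N-|P|~\le~\sum_{t=1}^{2k-1}b_t~\le~k(2k-1)+\sum_{i=1}^m a_i(2k-a_i)~\le~(m+2)k^2 .
\]
Thus $m\ge N/k-2$.
\end{proof}

\paragraph{Averaging.}
It remains to delete each blocking set in turn and add up the resulting inequalities.

\begin{proof}[Proof of Lemma~\ref{lem:perm}]
We use induction on $N$. For $N\le36$ the claimed bound is at most zero, so let $N>36$. Take a shortest sequence containing all permutations of $N$ letters, and set $k=\lceil\sqrt N\rceil$. Write the sequence as $PQ$, where $P$ consists of the first $(k-1)N$ entries, or of all entries if there are fewer.

Lemma~\ref{lem:groups} gives disjoint blocking sets $X_1,\dots,X_m$ for $P$, where $m\ge N/k-2>\sqrt N-3>3$. In particular, $P$ is not the whole sequence, so $|P|=(k-1)N$. Add any unused letters to $X_1$, so that the sets partition the alphabet. The numbers $N_i=N-|X_i|$ are then smaller than $N$ and sum to $(m-1)N$.

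Fix $i$, and let $\sigma$ be a permutation of $X_i$ that $P$ does not contain. For every permutation $\tau$ of the other $N_i$ letters, $PQ$ contains $\sigma\tau$, and therefore $Q$ contains $\tau$. So at least $c_{N_i}$ entries of $Q$ lie outside $X_i$. Each entry of $Q$ lies outside exactly $m-1$ of the sets, which gives
\begin{equation}\label{eq:avg}
(m-1)\,|Q|~\ge~\sum_{i=1}^m c_{N_i}.
\end{equation}

The rest is calculation. Put $\gamma=1-3/\sqrt N>0$. The induction hypothesis and the inequality $2\sqrt{N_i}\le N_i/\sqrt N+\sqrt N$ yield
\[
c_{N_i}~\ge~N_i^2-6N_i\sqrt{N_i}~\ge~\gamma N_i^2-3\sqrt N\,N_i .
\]
By Cauchy-Schwarz, $\sum_iN_i^2\ge(m-1)^2N^2/m$. Substituting into~\eqref{eq:avg} and dividing by $m-1$, we find
\[
|Q|~\ge~\gamma\,\frac{m-1}{m}\,N^2-3N^{3/2}~=~N^2-6N^{3/2}-\frac{\gamma N^2}{m}.
\]
The prefix makes up for the last term: since $k-1\le\sqrt N\le k$,
\[
m\,|P|~\ge~\Bigl(\frac Nk-2\Bigr)(k-1)N~=~\Bigl(N-\frac Nk-2(k-1)\Bigr)N~\ge~\bigl(N-3\sqrt N\bigr)N~=~\gamma N^2 .
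\]
Hence $c_N=|P|+|Q|\ge N^2-6N^{3/2}$.
\end{proof}

\section{Conclusions}

The optimality of Yen's constant follows from elementary counting: each step of the induction looks only at how often the letters occur in one short prefix. The shortest valid relaxation sequence for the complete graph has length between $\frac12n^3-O(n^{5/2})$ and $\frac12n^3+O(n^2)$, whereas the reduction to~\cite{KK} gives the lower bound $\frac12n^3-O(n^{11/4+\varepsilon})$.

The second-order term remains open, both here and in Karp's problem, where $N^2-c_N$ now lies between $(\frac52-o(1))N$ and $6N^{3/2}$. Our exponent balances two losses in Lemma~\ref{lem:groups}. The prefix has length $(k-1)N$ rather than $kN$, and we obtain $N/k-2$ groups rather than $N/k$.

\paragraph{AI disclosure.}
The argument and the text of this note were produced by an AI model. The proofs involve no computer calculation.

\end{document}
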